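\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}

\title{Near-Optimal Compression of the Okamura-Seymour Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $G$ be an unweighted undirected planar graph on $n$ vertices, let $S$ consist of $k$ consecutive vertices of one face, and let $T$ be any set of vertices. The Okamura-Seymour metric compression problem asks for a short encoding of the $S\times T$ distances. Mozes, Wallheimer and Weimann gave an encoding of size $\Ot(x+k+|T|)$, where $x$ counts the distinct distance patterns in $G$, and Fredslund-Hansen, Mozes and Weimann recently proved the tight bound $x=O(k^2)$. The best known size in terms of $k$ and $|T|$ is therefore $\Ot(\min\{k^2+|T|,\,k|T|\})$.

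We settle the problem, up to logarithmic factors, for all values of $k$ and $|T|$. We give:\\
(1) A compression of size $\Ot\big((k|T|)^{2/3}+k+|T|\big)$ that is built in $\Ot(n)$ expected time and answers queries in $\Ot(1)$ time. For $|T|=k$ this lowers the size from $\Ot(k^2)$ to $\Ot(k^{4/3})$.\\
(2) A lower bound of $\Omega\big((k|T|)^{2/3}+k+|T|\big)$ bits, which holds whatever the construction and query times are.
\end{abstract}

\section{Introduction}

{\bf Planar metric compression.} How many bits are needed to record the distances among $k$ terminals of an $n$-vertex planar graph? With edge weights, Gavoille et al.~\cite{GPPR04} showed that one essentially cannot beat storing either the distance matrix or the graph. Without weights and directions the answer is $\tilde\Theta(\min\{k^2,\sqrt{kn}\})$, by a lower bound from the same paper and an upper bound of Abboud et al.~\cite{AGMW18}. So for arbitrary terminals, no savings over the distance matrix are possible once the graph is large.

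\paragraph{The Okamura-Seymour metric compression.}
Savings become possible, however large the graph is, when one endpoint of every query lies on a short stretch of a face. Let $G=(V,E)$ be an unweighted undirected planar graph, let $S=\{s_1,\ldots,s_k\}$ be consecutive vertices on one of its faces, and let $T\subseteq V$. The task is to encode the $S\times T$ distances so that any one of them can be recovered from the encoding alone. The following bounds are known.
\begin{itemize}
\item If $T$ lies on a single face~\cite{AGMW18,MWW22}, or induces a connected subgraph~\cite{MWW22}, then $\Ot(k+|T|)$ space suffices.
\item For $T=V$, the multiple-source shortest paths structure of Eisenstat and Klein~\cite{EK13} takes $\Ot(n)$ space.
\item For arbitrary $T$, Li and Parter~\cite{LP19} obtained $\Ot(\min\{k^4+|T|,k|T|\})$ space (see~\cite{MWW22} for this form of their bound). The term $k^4$ was reduced to $k^3$ by Mozes, Wallheimer and Weimann~\cite{MWW22}, and then to $k^2$ by Fredslund-Hansen, Mozes and Weimann~\cite{FMW26}.
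\end{itemize}

\paragraph{Compression by counting patterns.}
The three results for arbitrary $T$ all rest on \emph{patterns}, introduced in~\cite{LP19}. The pattern of a vertex $v$ lists the increments $d(v,s_{i+1})-d(v,s_i)$. Given $d(v,s_1)$, a distance query amounts to a prefix sum of this list. Write $x$ for the number of distinct patterns in $G$. Li and Parter showed that the difference of two patterns cannot alternate in sign four times, and deduced $x=O(k^3)$. Mozes et al.\ showed that the patterns of adjacent vertices differ in at most two places, which let them spend only $\Ot(1)$ space per pattern. They also gave graphs with $x=\Omega(k^2)$ and conjectured that this is the worst case. The conjecture was proved in~\cite{FMW26} (with an argument that the authors attribute to GPT~5.6-Sol) by observing that patterns form \emph{weakly separated} collections in the sense of Leclerc and Zelevinsky~\cite{LZ98}. The state of the art is thus as follows.

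\begin{theorem}[\cite{MWW22,FMW26}]\label{thm:known}
The Okamura-Seymour metric can be compressed into $\Ot(x+k+|T|)$ space, with $\Ot(n)$ construction time and $\Ot(1)$ query time. Moreover, $x=O(k^2)$.
\end{theorem}

\paragraph{Limitations of counting.}
Since $x$ can be $\Theta(k^2)$, counting patterns has nothing more to give. Yet Theorem~\ref{thm:known} is optimal for the obvious reason only when $|T|$ is about $k^2$ or more. It pays for every pattern of $G$, including those that no terminal has, because these serve as stepping stones between the patterns of terminals. For $|T|\le k$ its worst-case bound is no better than writing down all $k|T|$ distances.

\paragraph{Our results and technique.}
We show that the right answer is the Szemer\'edi-Trotter bound~\cite{ST83} on incidences between $k$ lines and $|T|$ points.

\begin{theorem}\label{thm:upper}
The Okamura-Seymour metric can be compressed into $\Ot\big((k|T|)^{2/3}+k+|T|\big)$ space, with $\Ot(n)$ expected construction time and $\Ot(1)$ query time. More precisely, the compression occupies $O\big(((k|T|)^{2/3}+k)\log^2k+|T|\big)$ words and answers every query correctly in $O(\log^3k)$ time.
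\end{theorem}

\begin{theorem}\label{thm:lower}
For all $k\ge3$ and $t\ge1$, every encoding of the Okamura-Seymour metric uses $\Omega\big((kt)^{2/3}+k+t\big)$ bits on some instance with $|S|=k$ and $|T|=t$. This holds even if $S$ is the whole vertex set of a face and $G$ has $O(k^2+t)$ vertices.
\end{theorem}

Up to logarithmic factors, the bound of Theorem~\ref{thm:upper} never exceeds $\min\{k^2+|T|,k|T|\}$. It is smaller by a polynomial factor whenever $k^{\varepsilon}\le|T|\le k^{2-\varepsilon}$ for a fixed $\varepsilon>0$. For instance, any $\sqrt k$ terminals fit in $\Ot(k)$ space, which is the cost of a single terminal. On graphs where $x$ happens to be small one can still use Theorem~\ref{thm:known}, and so obtain $\Ot(\min\{x,(k|T|)^{2/3}\}+k+|T|)$.

The compression views the patterns of the terminals as rows of a binary matrix, and has two steps. First, we sample about $r$ columns and cluster the rows by their values on the sample. Rows in one cluster differ in $\Ot(k/r)$ columns. Less obviously, there are only $O(r^2)$ clusters, and only $O(kr)$ pairs of a cluster and a column that is not constant on it. Here the VC-dimension bound would lose a factor of $r$. We use instead the theorem of Oh, Postnikov and Speyer~\cite{OPS15} that weakly separated collections come from planar arrangements of curves. Two of these curves may cross many times, but the total number of crossings is $O(k^2)$, and that is all that sampling needs.

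Second, we sweep the columns of each cluster while repeatedly moving the rows that have a $1$ to the front. This is the positional Burrows-Wheeler transform of Durbin~\cite{Durbin14}. We prove that in the resulting orders, the non-constant columns of a cluster with $g$ rows and Hamming diameter $\Delta$ have only $\Ot(g\sqrt\Delta)$ runs in total, beyond two per column. The total cost is then $\Ot(kr+|T|\sqrt{k/r})$, and $r\approx(|T|^2/k)^{1/3}$ gives the theorem. The analysis of the first step uses the idea of exposing one more random coordinate, familiar from Haussler's packing lemma~\cite{Haussler95}. That of the second uses the sampling method of Clarkson and Shor~\cite{CS89}.

For the lower bound we take points and lines with many incidences, and bend each line slightly above or below each of its points. Perturbing incidences in this way is a known source of many curve arrangements; Fox, Pach and Suk~\cite{FPS24} used it to count intersection graphs of pseudo-segments. We show that every such choice can be read off from distances to a face of size $k$. A different connection between facial distances and pseudolines was recently used by Zheng and Prigan~\cite{ZP26} to compute the diameter of planar graphs.

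\section{Preliminaries}\label{sec:prelim}
We write $[m]=\{1,\ldots,m\}$, and $\Ot(\cdot)$ hides factors polylogarithmic in $n$. Words have $\Theta(\log n)$ bits. A query specifies its two vertices by their indices in $S$ and $T$. We assume that $G$ is simple, connected and embedded, that $k\ge2$, and that $s_1,\ldots,s_k$ are distinct.\footnote{If $S$ is a stretch of a facial walk with repeated vertices, attach a new leaf inside the face to each occurrence and join consecutive leaves, as in~\cite{FMW26}. The distance from an old vertex to a leaf exceeds its distance to the corresponding $s_i$ by exactly one.}

\paragraph{Binary patterns.}
Draw a new path with $k$ edges from $s_k$ to $s_1$ inside the face of $S$. No old distance changes. Then subdivide every edge once, as in~\cite{MWW22}. The result is a bipartite plane graph $G'$ with $O(n)$ vertices. It has a face bounded by a simple cycle $z_0,z_1,\ldots,z_m=z_0$, where $m=4k-2$ and $s_i=z_{2i-2}$. In Sections~\ref{sec:prelim} and~\ref{sec:upper}, $d$ denotes distance in $G'$.

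As $G'$ is bipartite, $d(v,z_j)-d(v,z_{j-1})=\pm1$ for every vertex $v$. The \emph{pattern} $p_v\in\{0,1\}^m$ has $p_v[j]=1$ exactly when this difference is $+1$. We call the indices $j\in[m]$ \emph{columns}. The differences sum to zero around the cycle, so every pattern has exactly $m/2$ ones. Let $h_v(j)=\sum_{i\le j}p_v[i]$. Then $d(v,z_j)=d(v,z_0)+2h_v(j)-j$, and hence for $v\in V$,
\begin{equation}\label{eq:query}
d_G(v,s_i)=d_G(v,s_1)+h_v(2i-2)-(i-1).
\end{equation}

The next lemma is the basic fact about patterns. We include a proof because our patterns go all the way around the face.

\begin{lemma}[\cite{LP19}]\label{lem:alt}
For any vertices $u,v$, the sequence of nonzero entries of $p_u-p_v$ changes sign at most twice.
\end{lemma}
\begin{proof}
Otherwise, possibly after exchanging $u$ and $v$, there are columns $a<b<c<e$ such that $p_u-p_v$ is $+1$ at $a,c$ and $-1$ at $b,e$. Let $\varphi(w)=d(u,w)-d(v,w)$, so that $\varphi(z_j)-\varphi(z_{j-1})=2(p_u[j]-p_v[j])$. Cut the face into the four arcs $z_a\ldots z_{b-1}$, $z_b\ldots z_{c-1}$, $z_c\ldots z_{e-1}$ and $z_e\ldots z_{a-1}$. Let $y_1,y_3$ maximize $\varphi$ on the first and third arcs, and let $y_2,y_4$ minimize it on the second and fourth. Comparing the values at the adjoining ends of the arcs gives $\min\{\varphi(y_1),\varphi(y_3)\}>\max\{\varphi(y_2),\varphi(y_4)\}$.

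By the triangle inequality, every $w$ on a shortest $v$-to-$y$ path has $\varphi(w)\ge\varphi(y)$, and every $w$ on a shortest $u$-to-$y$ path has $\varphi(w)\le\varphi(y)$. So there are a $y_1$-to-$y_3$ walk through $v$ and a $y_2$-to-$y_4$ walk through $u$ with no common vertex. This contradicts planarity, since $y_1,y_2,y_3,y_4$ appear in this order on a face.
\end{proof}

We also need the following result, from Lemma~2 and Section~3.2 of~\cite{MWW22}. The patterns there omit the last column, but that column is determined by the others.

\begin{lemma}[\cite{MWW22}]\label{lem:edges}
The patterns of two adjacent vertices of $G'$ differ in at most two columns. These columns can be computed for all edges of $G'$ in $\Ot(n)$ total time.
\end{lemma}

\paragraph{Weak separation and strands.}
Two subsets $I,J\subseteq[m]$ of equal size are \emph{weakly separated} if there are no cyclically ordered $a,b,a',b'$ with $a,a'\in I\setminus J$ and $b,b'\in J\setminus I$. Identify a pattern with the set of its ones. As observed in~\cite{FMW26}, Lemma~\ref{lem:alt} then says that the patterns are pairwise weakly separated.

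A \emph{plabic graph}~\cite{Postnikov06} is a graph drawn in a disk, with black and white vertices and with $m$ vertices of degree one on the boundary. It determines $m$ directed curves, its \emph{strands}, which are numbered by $[m]$ and run from boundary to boundary. Two strand segments run along each edge. They cross once if the ends of the edge have different colors, and strands have no other crossings. In a \emph{reduced} plabic graph every strand is simple and there are no additional closed strands. The \emph{label} of a face is the set of strands that have the face on their left. See~\cite[Section~6]{OPS15} for the full definitions.

\begin{theorem}[{\cite[Theorems~1.5 and~3.3]{OPS15}}]\label{thm:ops}
Let $0<h<m$. Every inclusion-maximal collection of pairwise weakly separated $h$-subsets of $[m]$ has $h(m-h)+1$ members, and is the collection of labels of the $h(m-h)+1$ faces of a reduced plabic graph.
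\end{theorem}

We use this theorem only in the analysis, and only through the following corollary.

\begin{corollary}\label{cor:strands}
There are at most $m^2$ distinct patterns. Moreover, there are simple directed curves $\gamma_1,\ldots,\gamma_m$ in a disk, each joining two boundary points, such that:
\begin{enumerate}
\item[(a)] Inside the disk the curves meet in at most $m^2$ points, each a crossing of two curves.
\item[(b)] For every vertex $v$ there is a point off the curves that lies to the left of $\gamma_j$ if and only if $p_v[j]=1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Extend the patterns to a maximal weakly separated collection of $(m/2)$-subsets, and take the strands of the graph given by Theorem~\ref{thm:ops}. The graph has $F=m^2/4+1\le m^2$ faces, and (b) is the definition of the labels. The standard moves of contracting an edge whose ends have the same color and suppressing a vertex of degree two preserve reducedness and the face labels~\cite{Postnikov06,OPS15}. With them we may assume that all $\nu$ internal vertices have degree at least three. If there are $e$ edges, then $3\nu\le2e$, and Euler's formula gives $e=\nu+F-1$. Hence $e\le3(F-1)\le m^2$. Each edge carries at most one crossing, which proves (a).
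\end{proof}

\section{A Sampling-Based Approach to the Okamura-Seymour Compression}\label{sec:upper}
This section proves Theorem~\ref{thm:upper}. By~\eqref{eq:query}, it is enough to report $h_v(j)$ for $v\in T$ and $0\le j\le m$. In Section~\ref{sec:clusters} we partition the terminals into clusters of similar patterns. In Section~\ref{sec:breaks} we define the number of \emph{breaks} of a cluster and bound it. In Section~\ref{sec:store} we show that a cluster can be stored, relative to one of its members, at a cost of $\Ot(1)$ per member and per break. Section~\ref{sec:proof} puts these together.

\subsection{Clusters}\label{sec:clusters}
Let $U$ be a set of $t\ge2$ vertices with distinct patterns. For $C\subseteq U$, call a column \emph{active} in $C$ if the patterns of $C$ do not all agree on it, and let $a(C)$ be the number of such columns. The \emph{diameter} of $C$ is the largest Hamming distance between two of its patterns.

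A set of columns $R\subseteq[m]$ partitions $U$ into \emph{clusters}: two vertices are in the same cluster if their patterns agree on $R$. Let $N(R)$ be the number of clusters, and let $A(R)$ be the sum of $a(C)$ over all clusters $C$. Draw $j_1,j_2,\ldots$ independently and uniformly from $[m]$, and put $R_i=\{j_1,\ldots,j_i\}$.

\begin{lemma}\label{lem:count}
For every $i$, we have $\E[N(R_i)]\le1+i+i^2$.
\end{lemma}
\begin{proof}
Keep only the curves $\gamma_j$ of Corollary~\ref{cor:strands} with $j\in R_i$, and let $Y$ be the number of crossings among them. Insert these curves into the disk one at a time. A curve that has $y$ crossings with earlier curves is cut into $y+1$ pieces, and each piece splits at most one region in two. So there are at most $1+i+Y$ regions in the end. Vertices whose points lie in one region agree on $R_i$, and hence $N(R_i)\le1+i+Y$. Two given distinct curves are both kept with probability at most $(i/m)^2$. There are at most $m^2$ crossings, so $\E[Y]\le i^2$.
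\end{proof}

A cluster may consist of several regions, so we cannot bound $A(R)$ by counting the curves that pass through each region. We use instead that $A(R)$ measures how fast $N(R)$ grows.

\begin{lemma}\label{lem:sample}
Let $r\ge1$ be an integer. Choose $\ell$ uniformly from $\{r,\ldots,2r-1\}$, independently of $j_1,j_2,\ldots$, and let $R=R_\ell$. With probability at least $1/2$, all of the following hold:
\begin{enumerate}
\item[(a)] $N(R)\le56r^2$.
\item[(b)] $A(R)\le48mr$.
\item[(c)] Every cluster has diameter at most $(m/r)\ln(8t^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:count}, $\E[N(R)]\le1+2r+4r^2\le7r^2$.

Adding a column $j$ to $R_i$ splits in two exactly those clusters in which $j$ is active. Averaging over $j$ gives $\E[N(R_{i+1})-N(R_i)]=\E[A(R_i)]/m$. The sum over $i$ telescopes:
\[
\E[A(R)]=\frac1r\sum_{i=r}^{2r-1}\E[A(R_i)]=\frac mr\,\E[N(R_{2r})-N(R_r)]\le\frac mr(2r+4r^2)\le6mr.
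\]
By Markov's inequality, each of (a) and (b) fails with probability at most $1/8$.

Finally, two patterns at Hamming distance $D>(m/r)\ln(8t^2)$ agree on $R$ with probability at most $(1-D/m)^r\le1/(8t^2)$. By a union bound, (c) also fails with probability at most $1/8$.
\end{proof}

\subsection{A cluster has few breaks}\label{sec:breaks}
Fix a set $C$ of $g$ vertices with distinct patterns. We define orderings $L_0,\ldots,L_m$ of $C$. The list $L_0$ is sorted by decreasing lexicographic order of the patterns. The list $L_j$ is obtained from $L_{j-1}$ by moving the vertices with $p_v[j]=1$ to the front, keeping the order among the moved vertices and among the others.

A \emph{break} of column $j$ is a pair of neighbors in $L_{j-1}$ whose patterns differ at $j$. Let $b_j$ be the number of breaks of column $j$, and let $b(C)=\sum_jb_j$. Note that $b_j>0$ if and only if $j$ is active in $C$.

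To bound $b(C)$ we follow the two ends of a sublist. For $Q\subseteq C$, let $\mathrm{first}_j(Q)$ and $\mathrm{last}_j(Q)$ be the first and last members of $Q$ in $L_j$.

\begin{lemma}\label{lem:ds}
For every nonempty $Q\subseteq C$, each of $\mathrm{first}_j(Q)$ and $\mathrm{last}_j(Q)$ changes at most $2|Q|$ times as $j$ goes from $0$ to $m$.
\end{lemma}
\begin{proof}
Suppose that $u$ precedes $v$ in $L_0$. Then the first nonzero entry of $p_u-p_v$ is $+1$. The vertex $v$ precedes $u$ in $L_j$ exactly when the last nonzero entry of $p_u-p_v$ among the first $j$ columns exists and is $-1$. By Lemma~\ref{lem:alt}, the relative order of $u$ and $v$ therefore changes at most twice.

Write down $\mathrm{first}_0(Q),\ldots,\mathrm{first}_m(Q)$ and merge equal consecutive entries. The result has no subsequence $u,v,u,v$ with $u\ne v$, as this would need three changes of relative order. It is thus a Davenport-Schinzel sequence of order two, and its length is at most $2|Q|-1$~\cite{SA95}. The same applies to $\mathrm{last}_j(Q)$.
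\end{proof}

\begin{lemma}\label{lem:breaks}
If $C$ has diameter at most $\Delta$, then $b(C)\le a(C)+23\,g\sqrt{\Delta\log_2(2g)}$.
\end{lemma}
\begin{proof}
In column $j$, call $v\in C$ a \emph{one} or a \emph{zero} according to $p_v[j]$. Let $w_j$ be the smaller of the number of ones and the number of zeros. At least $w_j$ patterns differ at $j$ from any fixed pattern of $C$, so $\sum_jw_j\le g\Delta$. Let $\beta_j$ count the breaks of column $j$ in which a zero is followed by a one. Then $\beta_j\le w_j$. The two kinds of breaks alternate along $L_{j-1}$, so $b_j\le2\beta_j+1$, and therefore
\begin{equation}\label{eq:beta}
b(C)\le a(C)+2\sum_j\beta_j.
\end{equation}

We claim that for every integer $w\ge1$,
\begin{equation}\label{eq:squares}
\sum_{j:\,0<w_j\le w}\beta_j^2\le64\,gw.
\end{equation}
Put each vertex of $C$ into $Q$ independently with probability $q=1/(2w)$. Fix a column $j$ with $0<w_j\le w$, write $\beta=\beta_j$, and let $(u_1,v_1),\ldots,(u_\beta,v_\beta)$ be its zero-one breaks in their order along $L_{j-1}$. There are two cases.

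\medskip\noindent\underline{Case 1}: Column $j$ has $w_j$ ones. For $i\in[\beta]$, let $\mathcal E_i$ be the event that $v_i$ is the only one in $Q$ and that $Q$ contains at least one of $u_1,\ldots,u_i$. If $\mathcal E_i$ occurs, then $\mathrm{first}_{j-1}(Q)\ne v_i=\mathrm{first}_j(Q)$. Since $qw_j\le1/2$ and $qi\le1/2$,
\[
\Pr[\mathcal E_i]=q\,(1-q)^{w_j-1}\big(1-(1-q)^i\big)\ge q\cdot\frac12\cdot\frac{qi}{2}.
\]
The events $\mathcal E_i$ are disjoint. So the first member of $Q$ changes at column $j$ with probability at least $\sum_{i\le\beta}q^2i/4\ge q^2\beta^2/8$.

\medskip\noindent\underline{Case 2}: Column $j$ has $w_j$ zeros. Now let $\mathcal E_i$ be the event that $u_i$ is the only zero in $Q$ and that $Q$ contains at least one of $v_i,\ldots,v_\beta$. If it occurs, then $\mathrm{last}_{j-1}(Q)\ne u_i=\mathrm{last}_j(Q)$. The same calculation, with $\beta-i+1$ in place of $i$, shows that the last member of $Q$ changes at column $j$ with probability at least $q^2\beta^2/8$.

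\medskip
By Lemma~\ref{lem:ds}, the expected total number of changes of the first and last members is at most $4\,\E[|Q|]=4qg$. Hence the left side of~\eqref{eq:squares} is at most $32g/q=64gw$, as claimed.

For $w=1,2,4,\ldots$, let $J_w=\{j: w/2<w_j\le w\}$ and $W_w=\sum_{j\in J_w}w_j$. Then $|J_w|\,w\le2W_w$. By the Cauchy-Schwarz inequality and~\eqref{eq:squares},
\[
\sum_{j\in J_w}\beta_j\le\sqrt{|J_w|\cdot64gw}\le\sqrt{128\,gW_w}.
\]
At most $\log_2(2g)$ of the sets $J_w$ are nonempty, and $\sum_wW_w\le g\Delta$. A second application of Cauchy-Schwarz gives $\sum_j\beta_j\le g\sqrt{128\,\Delta\log_2(2g)}$. The lemma now follows from~\eqref{eq:beta}.
\end{proof}

\subsection{Storing a cluster}\label{sec:store}
Writing out the patterns would take too long, so the construction needs a way to compare them implicitly. As in~\cite{MWW22}, we maintain fingerprints along a spanning tree of the graph. Lemma~\ref{lem:alt} supplies fingerprints that never collide. For $R\subseteq[m]$ let
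\[
\mu_v(R)=\Big(\sum_{j\in R}p_v[j],\ \sum_{j\in R}j\,p_v[j],\ \sum_{j\in R}j^2p_v[j]\Big).
\]

\begin{lemma}\label{lem:moments}
The patterns $p_u$ and $p_v$ agree on $R$ if and only if $\mu_u(R)=\mu_v(R)$.
\end{lemma}
\begin{proof}
One direction is clear. For the other, let $y=p_u-p_v$. By Lemma~\ref{lem:alt}, there is a polynomial $f$ of degree at most two with $f(j)\,y[j]>0$ whenever $y[j]\ne0$: place one root at each sign change. If $\mu_u(R)=\mu_v(R)$, then $\sum_{j\in R}f(j)\,y[j]=0$. So $y$ vanishes on $R$.
\end{proof}

\begin{lemma}\label{lem:access}
In $\Ot(n)$ time we can build a structure of $O(n\log m)$ words that supports the following, for any vertices $u,v$ of $G'$ and any $0\le j\le m$:
\begin{enumerate}
\item[(a)] Report $h_v(j)$ in $O(\log m)$ time.
\item[(b)] Report the first column after $j$ in which $p_u$ and $p_v$ differ, if there is one, in $O(\log m)$ time.
\item[(c)] Given a set $U$ of vertices and $R\subseteq[m]$, group $U$ by the values of the patterns on $R$ in $\Ot(n)$ time.
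\end{enumerate}
\end{lemma}
\begin{proof}
Root a spanning tree of $G'$, label its edges using Lemma~\ref{lem:edges}, and find the pattern of the root by breadth-first search. Represent each $p_v$ by a balanced binary tree of a fixed shape over $[m]$, in which the node for an interval $I$ stores $\mu_v(I)$. The tree of $v$ is obtained from the tree of its parent by copying the paths to at most two leaves and sharing all other nodes. This takes $O(\log m)$ time and words per vertex.

For (a), add up the first coordinates over the $O(\log m)$ nodes that cover $\{1,\ldots,j\}$. For (b), go over the $O(\log m)$ nodes that cover $\{j+1,\ldots,m\}$, find the first at which the trees of $u$ and $v$ store different triples, and descend to the leftmost differing leaf. This is correct by Lemma~\ref{lem:moments}. For (c), traverse the spanning tree while updating $\mu_v(R)$ in constant time per edge, and sort $U$ by these triples.
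\end{proof}

The next structure is built with the help of Lemma~\ref{lem:access}, but does not refer to it once built.

\begin{lemma}\label{lem:store}
Let $C$ be a set of $g$ vertices with distinct patterns, and let $c\in C$. There is a structure of $O(g+b(C)\log m)$ words that reports $h_v(j)-h_c(j)$, for any $v\in C$ and $0\le j\le m$, in $O(\log^2m)$ time. Given the structure of Lemma~\ref{lem:access}, it can be built in $\Ot(g)$ time plus $\Ot(1)$ time per break.
\end{lemma}
\begin{proof}
We sweep the columns and keep the current list $L_j$ at the leaves of an AVL tree. Its height is $O(\log g)=O(\log m)$, because $g\le m^2$. Every node holds an integer \emph{offset}. The invariant is that the offsets on the path from leaf $v$ to the root sum to $h_v(j)-h_c(j)$. We also keep the pairs of neighbors of $L_j$ in a priority queue. The key of a pair is the first column after $j$ in which its two patterns differ, and pairs with no such column are left out. To initialize, we sort $C$ into $L_0$ and compute the keys using Lemma~\ref{lem:access}(a,b), and set all offsets to zero.

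Columns that are not active change neither the list nor the values $h_v-h_c$, so we skip them. The smallest key is the next active column $j$, and the pairs with this key are exactly its $b_j$ breaks. We remove them from the queue and split the tree at each of them. This gives $b_j+1$ trees, on each of which $p_v[j]$ is constant. We add $p_v[j]-p_c[j]$ to the offset of the root of each tree. We then concatenate the trees of ones followed by the trees of zeros, each in their original order. This produces $L_j$ and restores the invariant. Finally, we compute keys for the $b_j$ pairs of neighbors formed by the concatenations. All other pairs remain neighbors, and their keys remain valid.

A split or a concatenation takes $O(\log g)$ time and modifies $O(\log g)$ nodes. It preserves all leaf-to-root sums, provided that we push the offset of a node down to its children before restructuring at that node. So column $j$ costs $\Ot(b_j)$ time and $O(b_j\log m)$ node modifications.

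To answer queries we record the history of the tree by the fat node method~\cite{DSST89}. Every node has an array of triples $(j,\text{parent},\text{offset})$. It holds one triple for the column at which the node was created ($j=0$ for the initial nodes), and one for each later column that modified the node. A triple describes the state after its column has been processed. These arrays are all that we keep, and they take $O(g+b(C)\log m)$ words. Given $(v,j)$, we climb from leaf $v$ to the root of the tree as it was after column $j$, and add up the offsets. At each node we find the last triple with column at most $j$ by binary search. This takes $O(\log^2m)$ time.
\end{proof}

\subsection{A proof of Theorem~\ref{thm:upper}}\label{sec:proof}
Build the structure of Lemma~\ref{lem:access}, and store $d_G(v,s_1)$ for every $v\in T$. If $n\le(k|T|)^{2/3}$, then this already meets all the bounds of the theorem, and we stop. So assume that $(k|T|)^{2/3}<n$. In this case the structure of Lemma~\ref{lem:access} is discarded at the end of the construction.

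Apply Lemma~\ref{lem:access}(c) with $R=[m]$ to choose a set $U_0\subseteq T$ containing one terminal for each pattern that occurs in $T$. Every terminal stores a pointer to the member of $U_0$ with its pattern. We now construct sets $U_0\supseteq U_1\supseteq\cdots$, until we reach a set $U_L$ with one vertex. For that vertex we store all $m+1$ prefix sums explicitly.

Suppose that $t=|U_i|\ge2$. We partition $U_i$ into at most $t/2$ clusters as described below. In each cluster we choose an arbitrary \emph{center} $c$ and build the structure of Lemma~\ref{lem:store}. Every member of the cluster stores pointers to its leaf in this structure and to $c$. The centers form $U_{i+1}$. To choose the clusters, let
\[
r=\left\lfloor\tfrac1{11}\,(t^2/m)^{1/3}\right\rfloor.
\]

\medskip\noindent\underline{Case 1}: $r=0$, so that $t=O(\sqrt m)$. We take all of $U_i$ as one cluster. Lemma~\ref{lem:breaks} with $\Delta=m$ gives $b(U_i)=O(m+t\sqrt{m\log m})=O(m\log m)$. There is only one center, so this case occurs at most once.

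\medskip\noindent\underline{Case 2}: $r\ge1$, so that $r=\Theta((t^2/m)^{1/3})$. We sample $R$ as in Lemma~\ref{lem:sample} and compute its clusters by Lemma~\ref{lem:access}(c). Suppose that the three conclusions of Lemma~\ref{lem:sample} hold. Since $t\le m^2$, the number of clusters is at most
\[
56r^2\le\tfrac{56}{121}\,t\,(t/m^2)^{1/3}\le t/2.
\]
Every cluster has diameter $O((m/r)\log m)$. Summing Lemma~\ref{lem:breaks} over the clusters gives
\begin{equation}\label{eq:level}
\sum_Cb(C)=O\Big(mr+t\sqrt{m/r}\,\log m\Big)=O\big((mt)^{2/3}\log m\big).
\end{equation}
If a sample yields more than $t/2$ clusters, or if the number of breaks processed while building their structures exceeds the bound~\eqref{eq:level}, we abandon the attempt and sample again. Each attempt succeeds with probability at least $1/2$, and takes $\Ot(n+(mt)^{2/3})=\Ot(n)$ time.

\medskip
We have $|U_i|\le|U_0|/2^i$ and $|U_0|\le\min\{|T|,m^2\}$. Hence $L=O(\log m)$, and the expected construction time is $\Ot(n)$. The bounds~\eqref{eq:level} form a geometric series, so the number of breaks over all levels is $O(((m|T|)^{2/3}+m)\log m)$. By Lemma~\ref{lem:store} and $m=O(k)$, the compression occupies
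\[
O\big(((k|T|)^{2/3}+k)\log^2k+|T|\big)
\]
words.

To answer a query for $v\in T$, let $v_0\in U_0$ be the terminal with the same pattern, and let $v_{i+1}$ be the center of the cluster of $v_i$ in $U_i$. Then
\[
h_v(j)=h_{v_L}(j)+\sum_{i=0}^{L-1}\big(h_{v_i}(j)-h_{v_{i+1}}(j)\big).
\]
The first term is stored explicitly, and each of the others is one query to a structure of Lemma~\ref{lem:store}. Together with~\eqref{eq:query}, this gives the distance in $O(\log^3k)$ time. Theorem~\ref{thm:upper} follows. \qed

\section{A Matching Lower Bound}\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower}. We first realize sequences of permutations by planar graphs, and then obtain many such sequences from a set of points and lines.

Let $\ell=\lfloor k/2\rfloor$, and let $\sigma_0=(\lambda_1,\ldots,\lambda_\ell)$ be an ordering of $\ell$ objects. Call a sequence $\sigma_0,\sigma_1,\ldots,\sigma_M$ of orderings of these objects \emph{admissible} if the relative order of every pair changes at most once along it. A \emph{prefix} of an ordering is the set of its first $i$ objects, for some $0\le i\le\ell$. The graph in the next lemma is the familiar dual graph of a wiring diagram.

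\begin{lemma}\label{lem:wiring}
For every admissible sequence there is a plane graph with $O(k^2)$ vertices that has the following properties. One of its faces is bounded by a simple cycle of length $k$, which contains consecutive vertices $y_0,\ldots,y_\ell$. For every prefix $Z$ of any ordering in the sequence, there is a vertex $w$ such that, for all $i\in[\ell]$,
\[
d(w,y_{i-1})-d(w,y_i)=\begin{cases}+1&\text{if }\lambda_i\in Z,\\-1&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
Go from each ordering to the next by insertion sort. This swaps only neighbors, and it swaps exactly the pairs on which the two orderings disagree, once each. Overall, every pair is swapped at most once.

Each vertex $w$ of the graph will carry a set $Z(w)$. Start with a vertical path $y_0,\ldots,y_\ell$, where $Z(y_i)=\{\lambda_1,\ldots,\lambda_i\}$. We maintain that the right boundary of the drawing is a $y_0$-to-$y_\ell$ path whose vertices carry the prefixes of the current ordering. Consider a swap of neighbors $\alpha,\beta$, where $\alpha$ comes first and $Y$ is the set of objects before it. The right boundary has three consecutive vertices carrying $Y$, $Y\cup\{\alpha\}$ and $Y\cup\{\alpha,\beta\}$. Draw a new vertex to their right, give it the set $Y\cup\{\beta\}$, and join it to the first and third of them. This keeps the drawing planar and maintains the invariant. At most $\binom\ell2$ vertices are added.

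We claim that $d(w,y_i)=|Z(w)\,\triangle\,Z(y_i)|$ for all $w$ and $i$. The sets at the ends of an edge differ in one object, so the distance is at least this large. We prove the opposite inequality by induction on the order in which the vertices were created. It is clear for the initial path. Let $w$ be created by swapping $\alpha$ and $\beta$. This pair was never swapped before, so $\alpha$ precedes $\beta$ in $\sigma_0$. If $\beta\notin Z(y_i)$, then the neighbor of $w$ carrying $Y$ has a symmetric difference with $Z(y_i)$ that is smaller by one. If $\beta\in Z(y_i)$, then also $\alpha\in Z(y_i)$, and the same is true of the neighbor carrying $Y\cup\{\alpha,\beta\}$. The claim follows.

Since $Z(y_i)=Z(y_{i-1})\cup\{\lambda_i\}$, the claim gives the stated formula for any $w$ with $Z(w)=Z$. Finally, join $y_0$ to $y_\ell$ by a new path of $k-\ell\ge\ell$ edges drawn on the left. This creates the required face and changes no distance.
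\end{proof}

\begin{lemma}\label{lem:incidence}
Suppose that there are $t$ points and $\ell$ non-vertical lines in the plane with $I$ incidences. Then there are $2^I$ instances with pairwise different $S\times T$ distance matrices, in each of which $S$ is the vertex set of a face, $|S|=k$, $|T|=t$, and the graph has $O(k^2+t)$ vertices.
\end{lemma}
\begin{proof}
Let $\sigma_0=(\lambda_1,\ldots,\lambda_\ell)$ be the bottom-to-top order of the lines far to the left of all points and crossings. Let $\xi_1<\cdots<\xi_M$ be the distinct first coordinates of the points. Choose an arbitrary bit $\epsilon(P,\lambda)$ for every incident pair of a point $P$ and a line $\lambda$.

Let $\sigma_i$ order the lines by increasing height at $\xi_i$. Among lines that meet there at one of the given points $P$, those with $\epsilon(P,\lambda)=1$ come first. All remaining ties are broken according to $\sigma_0$. Parallel lines never change their order. Two lines that cross are ordered as in $\sigma_0$ to the left of their crossing and oppositely to its right, and they are tied at no more than one $\xi_i$. However that tie is broken, their order changes at most once. So the sequence is admissible.

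For a point $P$ with first coordinate $\xi_i$, let $Z_P$ consist of the lines strictly below $P$ and the lines through $P$ with $\epsilon(P,\lambda)=1$. This is a prefix of $\sigma_i$. Take the graph of Lemma~\ref{lem:wiring}, and let $S$ be the vertex set of its distinguished face, listed starting with $y_0,\ldots,y_\ell$. For every point $P$, attach a new leaf $v_P$ to the vertex given by the lemma for $Z_P$, and draw it outside this face. Let $T$ be the set of these leaves.

If $P$ lies on $\lambda_i$, then $d(v_P,y_{i-1})-d(v_P,y_i)=+1$ exactly when $\epsilon(P,\lambda_i)=1$. The numbering of the lines does not depend on the chosen bits. Hence the $S\times T$ distances determine all $I$ bits.
\end{proof}

An encoding that distinguishes $2^I$ instances uses at least $I$ bits on one of them. It remains to recall that $I=\Omega((\ell t)^{2/3}+\ell+t)$ is attainable. Placing all points on one line gives $t$ incidences, and passing all lines through one point gives $\ell$. For the remaining term we use the grid of Elekes~\cite{Elekes02}. Let
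\[
a=\big\lfloor(t^2/(4\ell))^{1/3}\big\rfloor,\qquad b=\big\lfloor(2\ell^2/t)^{1/3}\big\rfloor.
\]
If $a=0$ or $b=0$, then $(\ell t)^{2/3}=O(\ell+t)$ and we are done. Otherwise, take the $2a^2b\le t$ points of $[a]\times[2ab]$, and the $ab^2\le\ell$ lines with slope in $[b]$ and intercept in $[ab]$. Add arbitrary points and non-vertical lines to reach exactly $t$ and $\ell$. Each of the $ab^2$ lines contains $a$ grid points, so $I\ge a^2b^2\ge(\ell t/2)^{2/3}/16$. Since $\ell=\Theta(k)$, Theorem~\ref{thm:lower} follows. \qed

\section{Conclusions}
We have shown that, up to logarithmic factors, the worst-case size of the Okamura-Seymour metric is $(k|T|)^{2/3}+k+|T|$, and that this size is compatible with near-linear construction time and polylogarithmic query time. The space bound uses just two properties of patterns: they avoid alternation, and they all have the same number of ones. It therefore applies to prefix sums over any weakly separated collection of sets of equal size.

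We have not tried to optimize the logarithmic factors, and we do not know whether constant query time is possible in the same space. Also, the graphs in our lower bound may have $\Theta(k^2)$ vertices. For much smaller graphs, bounds that depend on $n$, such as those of~\cite{AGMW18,EK13}, can be better than Theorem~\ref{thm:upper}. This leaves the following.

\begin{question*}
What is the optimal size of the Okamura-Seymour metric compression as a function of all three parameters $k$, $|T|$ and $n$, when $n$ is much smaller than $k^2$?
\end{question*}

\end{document}
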